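\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\Aff{{\mathbb A}}
\def\Oo{{\mathcal O}}
\def\Jj{{\mathcal J}}
\def\Hh{{\mathcal H}}
\def\Ee{{\mathcal E}}
\def\Xx{{\mathcal X}}
\def\Yy{{\mathcal Y}}
\def\Xt{{\widetilde X}}
\def\Yt{{\widetilde Y}}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Pic}{Pic}

\title{Quasi-lines after a single blowing-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ionescu and Naie proved that a smooth rational curve with ample normal
bundle in a complex projective manifold becomes a quasi-line after a
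sequence of blowing-ups with smooth centers of codimension two. We give a
short proof, using neither local coordinates nor induction, which shows
that one blowing-up suffices. We then recover their results on almost-lines
and on the invariant $e(X)$. Finally, we show by an example that their
statement on small deformations of strongly-rational manifolds is false in
general, and we prove it under an additional vanishing hypothesis.
\end{abstract}

\section*{Introduction}

A natural way to compare a rationally connected manifold with projective
space is to look for curves on it that deform as lines do. Such curves need
not exist, but they can always be found on another birational model.

Throughout, $X$ denotes a projective manifold and $n\geq2$ its dimension.
By \cite{KMM}, \cite{Ko}, rational connectedness of $X$ amounts to the
existence of a smooth rational curve $Y\subset X$ with $N_{Y|X}$ ample.
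Following \cite{BBI}, we call $Y$ a {\it quasi-line} when
$N_{Y|X}\simeq\Oo_{\PP^1}(1)^{\oplus(n-1)}$. Our subject is the existence
theorem of Ionescu and Naie, on which their approach to rationality rests.

\begin{main}[2.3 in \cite{IN}]
If $Y\subset X$ is a smooth rational curve and $N_{Y|X}$ is ample, then the
strict transform of $Y$ under a suitable composition of blowing-ups along
smooth subvarieties of codimension two is a quasi-line.
\end{main}

The proof in \cite{IN} lowers the degree of the normal bundle one unit at a
time. It compares two iterated blowing-ups by means of Zariski's Main
Theorem, recognizes an elementary transform of projective bundles, and
recovers the splitting type from intersection numbers. The theorem is
quoted from there in \cite{Io} and \cite{BH}. The shortest route we know in
the later literature uses the standard fact that the normal bundle of a
strict transform is an elementary modification of the original one. Ran
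\cite[Lemma 4]{Ra} proves this in adapted coordinates. One then chooses a
center by Bertini's theorem, computes the modification, and repeats on the
new manifold.

In Section \ref{s1} we start instead from the bundle we want, viewed as a
subsheaf of $N_{Y|X}$. It prescribes the tangent spaces of a single center.
The new normal bundle maps into this subsheaf because the exceptional
divisor maps into the center, and the two bundles have the same degree.
Thus no modification has to be computed and nothing is iterated. The use of
centers of codimension two meeting $Y$ is the idea of \cite{IN}, and the
observation on tangent spaces also appears in the proof of
\cite[Lemma 4(ii)]{Ra}. Our contribution is the one-step argument, together
with the conclusion that one smooth complete intersection is enough. The
proof uses only the splitting of bundles on $\PP^1$, Bertini's theorem,
adjunction and the canonical class of a blowing-up.

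The rest of the note concerns other results of \cite{IN} and is not needed
for this proof. Section \ref{s2} recalls how the theorem leads to a
numerical criterion of rationality. In Section \ref{s3} we give a
counterexample to \cite[Theorem 4.5]{IN}, on deformations of
strongly-rational manifolds, and prove a corrected statement.

The ground field is $\CC$. We write $V(p)$ for the fibre at $p$ of a vector
bundle $V$, and $P(V)$ for the bundle of lines in $V$. Results of \cite{IN}
are numbered as in the arXiv version.

\section{Existence of quasi-lines and almost-lines}\label{s1}

We prove that the summands of the normal bundle can be lowered at will.

\begin{thm}\label{one}
Let $Y\subset X$ be a smooth rational curve with
$N_{Y|X}\simeq\bigoplus_1^{n-1}\Oo_{\PP^1}(a_i)$, and let $b_i\leq a_i$ be
integers. There is a smooth complete intersection $Z\subset X$ of
codimension two, not containing $Y$, such that the strict transform $\Yt$
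of $Y$ in $\Xt=\Bl_ZX$ satisfies
\[
  N_{\Yt|\Xt}\simeq\bigoplus_{i=1}^{n-1}\Oo_{\PP^1}(b_i).
\]
In particular, if $N_{Y|X}$ is ample, we may take all $b_i=1$, and $\Yt$ is
then a quasi-line.
\end{thm}

\begin{proof}
Write $N=N_{Y|X}=\bigoplus L_i$ with $\deg L_i=a_i$. Choose pairwise
disjoint sets $P_i\subset Y$ of $a_i-b_i$ points, and put
\[
  P=\bigcup P_i,\qquad M=\bigoplus L_i(-P_i)\subset N.
\]
Thus $M$ is the sheaf of sections of $N$ whose value at each $p\in P_i$
lies in the hyperplane $H_p=\bigoplus_{j\neq i}L_j(p)$ of
$N(p)=T_pX/T_pY$. Choose a subspace $W_p\subset T_pX$ that maps
isomorphically onto $H_p$. It has codimension two, and $W_p\cap T_pY=0$.

\smallskip
{\it The center.} Let $\Jj\subset\Oo_X$ be the ideal of functions $u$ such
that $u(p)=0$ and $d_pu|_{W_p}=0$ for all $p\in P$. Take a very ample line
bundle $A$ with $\Jj\otimes A$ globally generated, and let $Z$ be the zero
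scheme of two general sections. These sections move without base points on
$X\setminus P$. Hence, by Bertini's theorem, $Z\setminus P$ is smooth of
codimension two and misses the curve $Y$. At $p\in P$, the differentials of
the two sections form a basis of the annihilator of $W_p$. So $Z$ is smooth
at $p$ as well, with $T_pZ=W_p$, and $Z\cap Y=P$ as schemes.

\smallskip
{\it The normal bundle.} Let $\sigma:\Xt\to X$ be the blowing-up of $Z$ and
$E$ its exceptional divisor. Identify $\Yt$ with $Y$ by $\sigma$. Then
$E\cap\Yt=P$ as schemes, so $\Yt$ is transverse to $E$. The differential
$d\sigma$ induces a map $N_{\Yt|\Xt}\to N$, which is an isomorphism outside
$P$. At $p\in P$, every normal vector to $\Yt$ is represented by a vector
tangent to $E$. Since $\sigma(E)=Z$, the image of this vector lies in
$T_pZ=W_p$. Therefore
\[
  N_{\Yt|\Xt}\subset M .
\]
On the other hand, $K_\Xt=\sigma^*K_X+E$ and adjunction give
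\[
  \deg N_{\Yt|\Xt}=\deg N-E\cdot\Yt=\deg N-\#P=\deg M .
\]
The two bundles have the same rank and degree, so $N_{\Yt|\Xt}=M$.
\end{proof}

This proves the theorem stated in the Introduction. For $n=2$ the center is
a finite set, whose points may be blown up in turn. For $n\geq3$ it is
connected, being a positive-dimensional complete intersection of ample
divisors, so the Picard number grows by exactly one. One cannot do better
in general: a quasi-line has anticanonical degree $n+1$, so there is none
on a smooth quadric, whose canonical class is divisible by $n$.

A quasi-line on which some divisor has degree one is an {\it almost-line}
\cite{BBI}. The freedom in the choice of the $b_i$ gives the following form
of \cite[Proposition 2.5]{IN}.

\begin{cor}
A rationally connected projective manifold contains an almost-line after at
most two blowing-ups with smooth centers of codimension two.
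\end{cor}

\begin{proof}
On a surface a quasi-line has self-intersection one and is already an
almost-line. So let $n\geq3$, and let $Y\subset X$ be a smooth rational
curve with ample normal bundle. We may assume that $a_{n-1}\geq2$. Indeed,
if $Y$ is a quasi-line, take a double cover $f:\PP^1\to Y$. Since $f^*T_X$
is ample and $n\geq3$, a general deformation of $f$ is an embedding
\cite[II.3.14]{Ko}. Its normal bundle is ample of degree $2n>n-1$.

Apply Theorem \ref{one} with $(b_i)=(1,\ldots,1,2)$, and then again with
$(b_i)=(1,\ldots,1)$. The second time $P$ is a single point, so the second
exceptional divisor has degree one on the resulting quasi-line.
\end{proof}

\section{The rationality criterion}\label{s2}

For completeness, we include the application that motivates the existence
theorem. The argument in this section is essentially that of
\cite[Section 3]{IN}.

Let $Y\subset X$ be a quasi-line. The Hilbert scheme is smooth of dimension
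$2n-2$ at every quasi-line. Let $\Hh$ be the open set of quasi-lines in the
component containing $[Y]$. If $\xi$ is a subscheme of length two of a
quasi-line $Y'$, then $H^0(N_{Y'|X}(-\xi))=H^1(N_{Y'|X}(-\xi))=0$. Hence a
given subscheme of length two of $X$ lies on finitely many members of
$\Hh$, and two general points lie on a positive number $e(X,Y)$ of them.

For $X$ rationally connected, $e(X)$ is the least value of $e(X',Y')$,
where $X'$ is obtained from $X$ by blowing-ups with smooth centers and
$Y'\subset X'$ is a quasi-line. Such pairs exist by Theorem \ref{one}.

\begin{thm}[3.4 in \cite{IN}]
The integer $e(X)$ depends only on the birational class of $X$. It equals
one exactly when $X$ is rational.
\end{thm}

\begin{proof}
Let $X_1$ be birational to $X_2$, and let $(X',Y')$ compute $e(X_2)$. By
\cite{Hi}, some $X''$ obtained from $X_1$ by blowing-ups with smooth
centers has a birational morphism to $X'$. This morphism is an isomorphism
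over the complement of a closed set of codimension at least two. A general
deformation of $Y'$ avoids that set \cite[II.3.7]{Ko}, and so lifts to a
quasi-line $Y''$. The families of $Y'$ and $Y''$ share a dense open subset,
whence $e(X_1)\leq e(X'',Y'')=e(X',Y')=e(X_2)$. Exchanging $X_1$ and $X_2$
gives equality. In particular, $e(X)=e(\PP^n)=1$ for rational $X$.

For the converse we may assume that $e(X,Y)=1$. Let $x\in X$ be general and
let $\Hh_x\subset\Hh$ parametrize the members $Y'$ through $x$. It is
smooth of pure dimension $n-1$, since $N_{Y'|X}(-x)$ is trivial. In the
universal $\PP^1$-bundle $\Yy_x\to\Hh_x$, the scheme-theoretic inverse
image of $x$ is a section $\Ee$. So evaluation lifts to
$\Psi:\Yy_x\to\Bl_xX$, and $\Ee$ is the inverse image of the exceptional
$\PP^{n-1}$. By the finiteness noted above, $\Psi$ has finite fibres, so
every component of $\Yy_x$ dominates $X$. As $e(X,Y)=1$, there is only one
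component and $\Psi$ is birational. By Zariski's Main Theorem, $\Psi$ is an
open immersion. Thus $\Hh_x\simeq\Ee$ is open in $\PP^{n-1}$, and $X$,
being birational to $\Hh_x\times\PP^1$, is rational.
\end{proof}

\section{Deformations of strongly-rational manifolds}\label{s3}

Following \cite{BBI}, we call $X$ {\it strongly-rational} if some open
$U\subset X$ is isomorphic to the complement in $\PP^n$ of a closed set of
codimension at least two. According to \cite[Theorem 4.5]{IN}, restated in
\cite[Theorem 2.7(iii)]{Io}, this property passes to small deformations.
The following example, which we have not seen elsewhere, shows that it does
not.

\begin{pro}\label{example}
There is a smooth projective family of threefolds $\Xx\to\Aff^1$ whose
fibre $X_t$ is strongly-rational if and only if $t=0$.
\end{pro}

\begin{proof}
Let $\pi:S\to\PP^2$ be the blowing-up of a point $o$, with exceptional
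curve $C$, and let $H$ be the pull-back of a line. The bundle
$Q=\Oo_{\PP^2}^{\oplus3}/\Oo_{\PP^2}(-1)$ has a section whose zero scheme
is the reduced point $o$. Its pull-back vanishes exactly along $C$, and
gives an extension
\[
  0\longrightarrow\Oo_S(C)\longrightarrow\pi^*Q
   \longrightarrow\Oo_S(H-C)\longrightarrow0 .
\]
Let $\eta$ be its class. The class $t\eta$ defines a bundle of rank two on
$S\times\Aff^1$, and we let $\Xx$ be its projectivization. Then
\[
  X_0=P\bigl(\Oo_S(C)\oplus\Oo_S(H-C)\bigr),\qquad
  X_t\simeq P(\pi^*Q)\quad\text{for }t\neq0 .
\]

Over $S\setminus C=\PP^2\setminus\{o\}$, the manifold $X_0$ is
$P(\Oo\oplus\Oo(1))$, so it contains the total space of $\Oo(1)$ over
$\PP^2\setminus\{o\}$. Projection from a point $q\in\PP^3$ identifies
$\PP^3\setminus\{q\}$ with the total space of $\Oo_{\PP^2}(1)$. Hence $X_0$
contains the complement of a line in $\PP^3$ as an open subset, and is
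strongly-rational.

For $t\neq0$, the fibre is isomorphic to
\[
  X=\{(s,l)\mid s\in S,\ l\subset\PP^2\text{ a line},\ \pi(s)\in l\},
\]
and $\Pic X\simeq\ZZ^3$. The stabilizer $G\subset GL_3(\CC)$ of $o$ is
connected and acts on $X$. It is transitive on the open set
$\Omega=\{o\notin l\}$. The complement of $\Omega$ is the union of two
prime divisors,
\[
  D_1=\{o\in l,\ s\in C\},\qquad D_2=\{o\in l,\ s\in\tilde l\,\},
\]
where $\tilde l\subset S$ is the strict transform of $l$.

Suppose that $X$ is strongly-rational, with $U$ as in the definition. Then
$\Pic U\simeq\ZZ$ and $H^0(U,\Oo_U)=\CC$. Comparing Picard groups, we see
that $X\setminus U$ contains at least two prime divisors. Let $D$ be any
one of them and let $g\in G$. Since $G$ is connected and $\Pic X$ is
discrete, $gD-D$ is the divisor of a rational function. This function is
regular on $U$, hence constant. So $D$ is $G$-invariant, and must be $D_1$
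or $D_2$. It follows that both $D_1$ and $D_2$ lie in $X\setminus U$, that
is, $U\subset\Omega$. But $(s,l)\mapsto l$ maps $\Omega$ onto the affine
plane of lines not passing through $o$. This gives non-constant regular
functions on $U$, a contradiction.
\end{proof}

\begin{rem}
The proofs of Lemmas 4.6 and 4.7 in \cite{IN} identify the special fibre of
a relative Hilbert scheme with the one component determined by the
quasi-lines of $X_0$ through a point. This identification is not justified:
a limit of quasi-lines lying on nearby fibres need not be a limit of
quasi-lines lying on $X_0$. The results of Sections \ref{s1} and \ref{s2}
are unaffected.
\end{rem}

The statement becomes true if the sections defining the map to $\PP^n$ are
unobstructed. We use the criterion \cite[Theorem 4.4]{BBI}: a projective
$n$-fold is strongly-rational if it carries a quasi-line $Y$ and a line
bundle $L$ with $L\cdot Y=1$ and $h^0(L)\geq n+1$.

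\begin{pro}
Let $\Xx\to\Delta$ be a smooth projective family over a disc, with $X_0$
strongly-rational. Let $\varphi:X_0\dashrightarrow\PP^n$ be the birational
map given by the definition, and let $L_0$ be the line bundle of the linear
system without fixed part that defines $\varphi$. If $H^1(X_0,L_0)=0$, then
$X_t$ is strongly-rational for all small $t$. The hypothesis holds whenever
$\varphi$ is a morphism.
\end{pro}

\begin{proof}
Since $X_0$ is rational, $H^2(X_0,\Oo_{X_0})=0$. So, after shrinking
$\Delta$, the bundle $L_0$ extends to a line bundle $L$ on $\Xx$. As
$H^1(X_0,L_0)=0$, its sections extend too, and $h^0(L_t)\geq n+1$. A line
contained in $\varphi(U)$ gives a quasi-line $Y_0\subset U$ with
$L_0\cdot Y_0=1$. Since $H^1(N_{Y_0|X_0})=0$, it deforms to smooth rational
curves $Y_t\subset X_t$. They are quasi-lines, because
$\Oo_{\PP^1}(1)^{\oplus(n-1)}$ is rigid, and $L_t\cdot Y_t=1$. The
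criterion now applies.

If $\varphi$ is a morphism, then $R\varphi_*\Oo_{X_0}=\Oo_{\PP^n}$, and so
$H^1(X_0,L_0)=H^1(\PP^n,\Oo(1))=0$.
\end{proof}

All the fibres in Proposition \ref{example} are rational. We do not know
the answer to the following.

\begin{question}
Is every small deformation of a strongly-rational manifold rational?
\end{question}

\end{document}
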